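\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lca}{$\mathsf{LCA}$\xspace}
\newcommand{\local}{$\mathsf{LOCAL}$\xspace}
\newcommand{\volume}{$\mathsf{VOLUME}$\xspace}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vbl}{vbl}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}:}

\title{A Short Proof for the Local Computation Complexity\\of the Lov\'asz Local Lemma}
\author{Claude}
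\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandt, Grunau and Rozho\v{n} [PODC 2021] showed that the Lov\'asz Local Lemma (LLL) on constant degree graphs has randomized complexity $\Theta(\log n)$ in the Local Computation Algorithm (\lca) model. We give a short, self-contained proof of both bounds.

The lower bound comes from one symmetric two-player game on a tree with random identifiers. It needs no ID graph or other graph of high girth, no derandomization, no speedup theorem and no round elimination. The upper bound samples the variables one fair bit at a time, so that no random choice is ever undone. The only outside results we use are the existential LLL and the determinacy of finite games.
\end{abstract}

\section{Introduction}

When the solution to a graph problem is very large, one may want to read a small part of it without computing the rest. Local Computation Algorithms \cite{RTVX11,ARVX12} formalize this task. Asked about one node, such an algorithm probes a few places in the input and returns the output of that node. It remembers nothing between queries except a random seed, and yet all of its answers have to fit together into one solution.

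\paragraph{The Lov\'asz Local Lemma}
The LLL \cite{EL75} says that a family of unlikely bad events can be avoided if each event shares variables with only a few others. Finding an assignment that avoids them is a central problem of local computation. In the \local model of distributed computing, it is complete for the locally checkable problems that can be solved in sublogarithmic time \cite{CP19}. Its standard hard case is Sinkless Orientation \cite{BFH16}. Brandt, Grunau and Rozho\v{n} \cite{BGR21} determined its \lca complexity on constant degree graphs.

\paragraph{Our Work}
We give a new proof of their main result, Theorem~1.1 of \cite{BGR21}.

\begin{theorem}\label{thm:main}
Fix a constant $\Delta\ge3$. Consider LLL instances with $n$ events, each of probability at most $p$, and dependency degree at most $\Delta$.
\begin{enumerate}
\item[(a)] For $p=2^{-\Delta}$, every randomized \lca algorithm with failure probability at most $1/n$ has probe complexity $\Omega(\log n)$.
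\item[(b)] For $p\le(e\Delta)^{-20}$ and every constant $\gamma>0$, there is a randomized \lca algorithm with probe complexity $O(\log n)$ and failure probability at most $n^{-\gamma}$. It also works in the \volume model.
\end{enumerate}
In particular, the randomized \lca complexity of the LLL on constant degree graphs is $\Theta(\log n)$.
\end{theorem}

The last sentence holds because $2^{-\Delta}\le(e\Delta)^{-20}$ for $\Delta\ge200$, so that both bounds then apply to the same problem. Part (a) allows the full power of the model: identifiers from $[n]$, shared randomness and far probes. The other theorems of \cite{BGR21}, including the variant of the lower bound for edge-colored trees and for $\Delta$-coloring, are not our subject. Our hard instances are forests without an edge coloring.

\paragraph{Earlier Proofs of the Lower Bound}
The proof in \cite{BGR21} has five steps. It removes far probes by a theorem of G\"o\"os et al.\ \cite{GHL16}, constructs an \emph{ID graph} of high girth without large independent sets, derandomizes relative to that graph in the manner of \cite{CKP19}, turns the result into a \local algorithm, and applies round elimination. We know of no other proof for the \lca model.

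For the deterministic \local model there are two short proofs, and we borrow from both. Brandt et al.\ \cite{BCG22} adapt the games of Marks \cite{Mar16}, again using an ID graph. From them and from Marks we take the idea of running several winning strategies at once on disjoint subtrees. Balliu et al.\ \cite{BKK23} perform round elimination inside a fixed $5$-regular graph of high girth. From them we take the idea of choosing the input as a subgraph of a graph of larger degree. Hiding the input from far probes behind random identifiers is the idea of \cite{GHL16}. What we add is a game that is \emph{symmetric} when the identifiers are random, which makes a graph of high girth unnecessary, and a direct estimate of the failure probability, which replaces the reduction to the \local model.

\paragraph{Earlier Proofs of the Upper Bound}
The plan of freezing dangerous events and then solving small components goes back to Beck \cite{Bec91} and Alon \cite{Alo91}. Molloy and Reed \cite{MR98} extended it to general variables by retracting any sample that makes an event too likely, and Fischer and Ghaffari \cite{FG17} made it distributed. The algorithm of \cite{BGR21} runs the procedure of \cite{FG17} on a schedule given by random colors. The analysis of these procedures is delicate. Pach and Tardos \cite{PT09} found a gap caused by retractions in \cite{MR98}, and Ghaffari, Halld\'orsson, Maus and Nolin \cite{GHMN26} recently refuted and replaced an independence claim in \cite{FG17}.

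We keep the random colors of \cite{BGR21}. Like \cite{GHMN26}, we compare a partial execution with a full independent assignment. The simplification is that we have no retractions. We generate each variable from fair bits, as in \cite{KY76}, which brings us back to Beck's setting, where one step can at most double a probability.

\paragraph{Further Related Work}
For unbounded degrees, see Davies-Peck \cite{Dav25} for the \lca model and Flin et al.\ \cite{FGH26} for the \local model. Peng \cite{Pen26} constructs locally checkable problems with many other \lca complexities.

\section{The Method in Brief}

\paragraph{The Lower Bound}
Give random identifiers to a tree of degree $2\Delta$. For an edge at the root, let its two endpoints play a game. Each endpoint decides which edges on its own side belong to the input, and each wants the algorithm to direct the edge away from itself. By symmetry, each has a winning strategy with probability $1/2$. So with constant probability the root loses to $\Delta$ of its neighbors, and together their strategies build an input in which the root is a sink. An algorithm with $t$ probes looks at only $O(t)$ edges of this input. A random subforest agrees with it on these edges with probability $2^{-O(t)}$, which exceeds $1/n$ unless $t=\Omega(\log n)$.

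\paragraph{The Upper Bound}
In constantly many phases, the nodes reveal the random bits behind their variables. A node stops as soon as a nearby event has become too likely. The unfinished nodes form components of size $O(\log n)$, and each component is still a solvable LLL instance. A query explores one component and solves it by brute force.

\subsection{Definitions}

\paragraph{Notation}
We write $N[v]$ for the set consisting of $v$ and its neighbors. The graph $G^r$ joins nodes at distance at most $r$ in $G$. Logarithms are to base $2$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\Delta$ and $\gamma$.

\begin{definition}[\lca and \volume models \cite{RTVX11,ARVX12,RS20}]
In the \lca model, the $n$ nodes have distinct IDs from $[n]$. A \emph{query} names a node or an edge and asks for its output. A \emph{probe} names any ID and returns the local input of that node and the IDs of its neighbors. The answer to a query depends only on the input and on a random seed shared by all queries. The algorithm \emph{fails} if the answers to all queries do not form a solution. Its \emph{probe complexity} is the largest number of probes spent on one query.

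In the \volume model, IDs come from a polynomial range, the probed region has to be connected to the query, and the shared seed is replaced by a random string at each node.
\end{definition}

In \cite{BGR21} a probe follows a single port. For constant degree this changes the complexity by a constant factor. In our hard instances, ports are numbered in order of increasing neighbor ID.

\begin{definition}[Distributed LLL]
An instance consists of independent random variables and $n$ events $\fE_v$, where $\fE_v$ is determined by a finite set $\vbl(v)$ of variables. The input graph $G$ has a node for each event and joins two nodes if they share a variable. The local input of $v$ describes $\fE_v$ and the names and distributions of its variables. The output of $v$ is an assignment to $\vbl(v)$. The outputs must agree on shared variables and avoid all events.
\end{definition}

We take the variables to have finite ranges, with no bound on their number or on the size of the ranges. Remark~\ref{rem:real} covers real-valued variables.

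\section{Preliminaries}

We use two classical facts. The second one follows by backward induction.

\begin{lemma}[Existential LLL \cite{EL75}]\label{lem:lll}
If the dependency degree is at most $\Delta\ge1$ and every event has probability at most $1/(4\Delta)$, then with positive probability none of the events occurs.
\end{lemma}

\begin{lemma}[Zermelo]\label{lem:zermelo}
In a finite two-player game with perfect information and no draws, exactly one player has a winning strategy. The players need not alternate.
\end{lemma}

\section{The $\Omega(\log n)$ Lower Bound via Sinkless Orientation}

In an oriented graph, call a node a \emph{$\Delta$-sink} if it has degree exactly $\Delta$ and all of its edges point toward it.

\begin{theorem}\label{thm:so}
Fix $\Delta\ge3$ and let $n$ be large. Let $\fA$ be a randomized \lca algorithm that orients each queried edge of an $n$-node forest of maximum degree at most $2\Delta$ with at most $t=\lfloor(\log n)/(8\Delta^2)\rfloor$ probes. Then on some such forest, $\fA$ creates a $\Delta$-sink with probability $\Omega(n^{-1/4})$.
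\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) from Theorem~\ref{thm:so}]
Given a forest, make each edge a variable whose value is a uniformly random direction. A node of degree exactly $\Delta$ gets the event that all of its edges point toward it. Every other node gets the impossible event, with no variables. This instance has $p=2^{-\Delta}$ and dependency degree at most $\Delta$. A probe to it can be simulated with $\Delta+1$ probes to the forest.

To orient an edge, query the LLL algorithm at an endpoint of degree $\Delta$, taking the smaller ID if there are two. If there is none, direct the edge toward the smaller ID. Unless the LLL algorithm fails, there is no $\Delta$-sink. By Theorem~\ref{thm:so}, this procedure needs more than $t$ probes, so the LLL algorithm needs $\Omega(\log n)$.
\end{proof}

We now prove Theorem~\ref{thm:so}. By averaging, it suffices to give one distribution of forests on which the bound holds for every fixed seed. So from now on $\fA$ is deterministic. We view it as a decision tree of depth at most $t$, extended arbitrarily to sequences of answers that no input produces.

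\paragraph{The Input}
Let $T$ be the tree with root $o$ in which all leaves have depth $t+1$ and all other nodes have degree $2\Delta$. Our choice of $t$ gives
\begin{equation}\label{eq:size}
2^{2\Delta^2t}\le n^{1/4}
\qquad\text{and}\qquad
|V(T)|\le(2\Delta)^{t+2}=O(n^{1/4}).
\end{equation}
Choose a uniformly random injection $\id\colon V(T)\to[n]$ and, independently, a uniformly random set $Y\subseteq E(T)$. The input consists of the forest $(V(T),Y)$ with these IDs, together with an isolated node for each unused ID. A probe returns just a set of IDs.

During a query, call a probe \emph{far} if the ID it names belongs to neither endpoint of the queried edge and has not appeared in an earlier answer. Let $\fA'$ be the algorithm that simulates $\fA$ but answers every far probe with the empty set, without looking at the input. We first show that $\fA'$ creates a $\Delta$-sink, and then compare it with $\fA$.

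\paragraph{The Game}
Fix $\id$. Sort the edges of $T$ lexicographically by the pair (smaller ID, larger ID). For an edge $e=ov$ at the root, let $T_e$ be the subtree of nodes within distance $t$ of $o$ or $v$. Removing $e$ splits $T_e$ into two isomorphic rooted trees, the \emph{side} of $o$ and the \emph{side} of $v$. In at most $t$ steps, $\fA'$ cannot get past $T_e$. So its answer for $e$ depends only on the IDs in $T_e$ and on $Y\cap E(T_e)$.

The \emph{game on $e$} has the players $o$ and $v$. The edge $e$ is put into $Y$. The other edges of $T_e$ are considered one by one in sorted order, and the player on whose side an edge lies decides whether it goes into $Y$. At the end we run $\fA'$ on $e$. The winner is the endpoint \emph{away from which} $\fA'$ directs $e$. Call the neighbor $v$ \emph{strong} if it has a winning strategy. This depends only on $\id$.

\begin{lemma}\label{lem:symmetry}
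With probability at least $1/(2\Delta)$ over $\id$, the root has at least $\Delta$ strong neighbors.
\end{lemma}

\begin{proof}
Let $\sigma$ be an automorphism of $T_e$ that exchanges the two sides. The rules of the game refer only to the tree $T_e$ labeled with IDs, and not to which endpoint of $e$ is the root of $T$. Hence $v$ has a winning strategy under $\id$ if and only if $o$ has one under $\id\circ\,\sigma$. These two labelings of $T_e$ have the same distribution, so by Lemma~\ref{lem:zermelo}, $v$ is strong with probability exactly $1/2$. The number $W\le2\Delta$ of strong neighbors therefore satisfies
\[
\Delta=\E[W]\le(\Delta-1)+2\Delta\Pr[W\ge\Delta].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sink}
Fix $\id$ such that the root has strong neighbors $v_1,\dots,v_\Delta$. With probability at least $2^{-2\Delta(\Delta t+1)}$ over $Y$, the algorithm $\fA'$ makes $o$ a $\Delta$-sink.
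\end{lemma}

\begin{proof}
We build one set $Y^*$ by going through all edges of $T$ in sorted order. At the root we take exactly the edges $ov_1,\dots,ov_\Delta$. An edge in the subtree below $v_i$ is decided by the winning strategy of $v_i$, which treats the earlier decisions on the other side of $T_{ov_i}$ as the moves of its opponent. All remaining edges are left out.

The subtrees below $v_1,\dots,v_\Delta$ are disjoint and all the games use the same order, so this is well defined. For each $i$, the decisions in $T_{ov_i}$ form a play of the game on $ov_i$ in which $v_i$ follows its winning strategy. Thus on $Y^*$ the algorithm $\fA'$ directs every edge $ov_i$ toward $o$.

These $\Delta$ runs of $\fA'$ probe at most $\Delta t$ nodes of $T$. At most $2\Delta(\Delta t+1)$ edges of $T$ are incident to these nodes or to $o$. Whenever $Y$ agrees with $Y^*$ on those edges, the runs are the same and $o$ is a $\Delta$-sink.
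\end{proof}

\begin{lemma}\label{lem:far}
With probability at least $1-2\Delta t\,|V(T)|/n$, the algorithms $\fA$ and $\fA'$ agree on all edges of $Y$ at the root.
\end{lemma}

\begin{proof}
Fix $Y$ and an edge $e\in Y$ at the root, and run $\fA'$ on $e$. Draw the IDs of the endpoints of $e$ first, and draw any other ID only when it first appears in an answer. Far probes draw nothing, because $\fA'$ does not look at the input for them. If $s$ IDs have been drawn, the remaining nodes of $T$ get a uniformly random injection into the other $n-s$ IDs. So the next far probe names a node of $T$ with probability
\[
\frac{|V(T)|-s}{n-s}\le\frac{|V(T)|}{n}.
\]
If no far probe names a node of $T$, then all the empty answers were correct, and $\fA$ has the same run as $\fA'$. Take a union bound over at most $2\Delta$ edges and $t$ probes for each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:so}]
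By the three lemmas and \eqref{eq:size}, $\fA$ makes $o$ a $\Delta$-sink with probability at least
\[
\frac{2^{-2\Delta(\Delta t+1)}}{2\Delta}-\frac{2\Delta t\,|V(T)|}{n}
\;\ge\;\frac{n^{-1/4}}{2\Delta\cdot4^{\Delta}}-O(n^{-3/4}\log n)
\;=\;\Omega(n^{-1/4}).\qedhere
\]
\end{proof}

\section{The $O(\log n)$ Upper Bound on Constant Degree Graphs}

In this section we prove Theorem~\ref{thm:main}(b). We may assume $p=(e\Delta)^{-20}$. Put
\[
d=\Delta+1,\qquad q=\frac1{8d},\qquad K=\lceil d^2/p\rceil .
\]
These are constants. A ball of radius $r$ in $G$ has at most $d^r$ nodes.

\paragraph{The Randomness}
Each node gets an independent uniform color from $[K]$. A node $u$ has a \emph{clash} if two nodes of $N[u]$ have the same color. This has probability at most $d^2/K\le p$.

Each variable gets its own string of fair bits $b_1b_2\dots$, taken from the randomness of the node of smallest ID that contains the variable. Split $[0,1]$ into intervals whose lengths are the probabilities of its values. The variable takes the value whose interval contains the binary number $0.b_1b_2\dots$. We will reveal these bits in order. The variable is \emph{determined} once the revealed bits fix its value, which almost surely takes finitely many bits.

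\paragraph{The Process}
At any moment, let $P_u$ be the probability of $\fE_u$ when the revealed bits are fixed and all other bits are fair. Call $u$ \emph{dangerous} if it has a clash or $P_u>q$. In phase $i=1,\dots,K$, each node $v$ of color $i$ takes the following turn.
\begin{quote}
While $v$ has an undetermined variable and no node of $N[v]$ is dangerous, reveal the next bit of the first undetermined variable of $v$.
\end{quote}
This turn looks at and changes $P_u$ only for $u\in N[v]$. If two nodes of the same color have intersecting closed neighborhoods, then a common node has a clash, and neither of the two does anything. So the turns within a phase do not interact, and each phase takes $O(1)$ rounds of the \local model. Consequently, the final state of any node can be computed with $O(1)$ probes to a ball around it.

Call a node \emph{live} if it has an undetermined variable after the last phase.

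\begin{lemma}\label{lem:invariant}
At the end, $P_u\le2q$ for every node $u$, and every live node $v$ has a dangerous node in $N[v]$.
\end{lemma}

\begin{proof}
A bit of a variable in $\vbl(u)$ can be revealed only by a node of $N[u]$, and hence only while $u$ is not dangerous. Initially $P_u\le p\le q$. Just before such a bit is revealed, $P_u$ is at most $q$ and is the average of its two possible next values. So $P_u$ never exceeds $2q$. Also, a dangerous node stays dangerous, as none of its bits is revealed any more. The turn of a live node $v$ can only have ended because some node of $N[v]$ was dangerous.
\end{proof}

\begin{lemma}\label{lem:separated}
If the nodes of a set $S$ have pairwise distance at least $3$, then the probability that all of them are dangerous at the end is at most $(2p/q)^{|S|}$.
\end{lemma}

\begin{proof}
Let $\fF_u$ be the event that $u$ has a clash or that $\fE_u$ occurs under the full bit strings. Then $\Pr[\fF_u]\le2p$. The events $\fF_u$ for $u\in S$ depend on disjoint sets of colors and bits, so they are independent.

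Let $\tau$ be the transcript of the process, consisting of all colors and all revealed bits. The choice of the next bit to reveal never depends on unrevealed bits, so given $\tau$ these are still independent and fair. Hence the events $\fF_u$ for $u\in S$ are also independent given $\tau$. Moreover, $\Pr[\fF_u\mid\tau]>q$ if $u$ is dangerous. Therefore
\[
(2p)^{|S|}\ge\Pr\Big[\bigcap_{u\in S}\fF_u\Big]
=\E\Big[\prod_{u\in S}\Pr[\fF_u\mid\tau]\Big]
\ge q^{|S|}\Pr[\text{all nodes of $S$ are dangerous}].\qedhere
\]
\end{proof}

The next lemma is the standard counting step of Beck and Alon.

\begin{lemma}\label{lem:components}
For every integer $k\ge1$, with probability at least $1-n2^{-k}$, every connected component of the subgraph induced by the live nodes has at most $kd^4$ nodes.
\end{lemma}

\begin{proof}
Suppose that a component $C$ is larger, and pick $v_1\in C$. Given $v_1,\dots,v_j$ with $j<k$, the balls of radius $4$ in $G$ around them do not cover $C$. Since $C$ is connected, we can pick $v_{j+1}\in C$ at distance exactly $5$ from $\{v_1,\dots,v_j\}$. By Lemma~\ref{lem:invariant}, there are dangerous nodes $u_j\in N[v_j]$ for $j=1,\dots,k$. They have pairwise distance at least $3$ and form a connected set in $G^7$.

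A connected set of $k$ nodes in $G^7$ is the node set of a walk with $2(k-1)$ steps around a spanning tree. So there are at most $nd^{14k}$ such sets. By Lemma~\ref{lem:separated} and $d\le e\Delta$, the probability that $C$ exists is at most
\[
nd^{14k}(2p/q)^k=n(16d^{15}p)^k\le n(16e^{-5})^k\le n2^{-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We first complete the assignment. If $u$ is not live, then $P_u\in\{0,1\}$ and $P_u\le2q<1$, so $\fE_u$ is already avoided. The nodes that contain a given undetermined variable are live and pairwise adjacent, so they lie in one component of live nodes. The components can thus be treated separately. Given the transcript, the undetermined variables of a component are independent, and each of its events has probability at most $2q\le1/(4\Delta)$. By Lemma~\ref{lem:lll}, some assignment to these variables avoids all events of the component. We use the lexicographically first one.

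Let $k=\lceil(\gamma+1)\log n\rceil$. On a query $v$, compute the final state of $v$. If $v$ is not live, output the values of its variables. Otherwise, find the component of $v$ by breadth-first search, giving up if it has more than $kd^4$ nodes. Then compute the assignment chosen above and output its restriction to $\vbl(v)$, together with the values already determined.

The search computes the final states of $O(k)$ nodes with $O(1)$ probes each. So it makes $O(\log n)$ probes, all in a connected region around $v$. It uses only the random strings of probed nodes, which an \lca algorithm reads from the shared seed. By Lemma~\ref{lem:components}, with probability at least $1-n^{-\gamma}$ no query gives up, and then all answers come from one assignment that avoids every event.
\end{proof}

\begin{remark}\label{rem:real}
Finite ranges are not essential. Write a real-valued variable as a measurable function of its bit string, and call it determined once all of its bits are revealed. A turn may now use infinitely many bits. By L\'evy's martingale convergence theorem, the inequalities $P_u\le q$ almost surely survive each such limit. The rest of the proof is unchanged, with any fixed rule for choosing the assignment on a component.
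\end{remark}

\end{document}
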